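\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ind}{{\mathbf 1}}

\begin{document}

\title{The square-root barrier for inactivation decoding of fountain codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that inactivation decoding of an arbitrary linear fountain code with $k$ symbols needs $k^{1/2-o(1)}$ inactivations or $k^{1/2-o(1)}$ extra packets, even if the inactivated symbols are chosen optimally. The exponent $1/2$ is sharp. For LT codes, and for a wide class of Raptor codes, we obtain a lower bound of exact order $\sqrt k$.
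\end{abstract}

\maketitle

\section{Introduction and main results}

A linear fountain code sends a file as a stream of independent, identically distributed linear combinations of its symbols. The receiver solves the resulting system by substitution for as long as some equation has a single unknown. When there is no such equation, it declares an unknown \emph{inactive}, treats it as a parameter, and goes on. The inactive unknowns are found at the end by dense Gaussian elimination. There are thus two costs: the number of equations received in excess of the number of symbols, and the number of inactivations.

This decoder was introduced for fountain codes by Shokrollahi, Lassen and Karp \cite{SLK05} and is used in the RaptorQ standard \cite{RFC}. The same triangulation underlies the encoder of Richardson and Urbanke \cite{RU01}. For a file of $k$ symbols, the usual design target is of order $\sqrt k$ inactivations, see \cite{SL11} and \cite[Section 5.2]{Ars14}. We ask whether a better code, or a better rule for choosing the inactive symbols, can lower this exponent.

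Only the supports of the equations matter, so the field plays no role. Let $V=\{1,\dots,k\}$, and let $H$ be a finite family of subsets of $V$, called edges, with repetitions allowed. A \emph{peeling step} enlarges a set $A\subset V$ by a vertex $v$ such that $e\setminus A=\{v\}$ for some edge $e$, which becomes the \emph{pivot} of $v$. The \emph{closure} of $S\subset V$ is the set reached from $S$ when no further step is possible. It does not depend on the order of the steps. Put
\[
I(H)=\min\{|S| : \text{the closure of $S$ is $V$}\}.
\]
Every inactivation rule, efficient or not, inactivates at least $I(H)$ symbols. Equivalently, $k-I(H)$ is the largest size of a square submatrix of the system that can be permuted into triangular form with nonzero diagonal.

A code is described by a probability measure $\mu$ on the subsets of $V$ and by a fixed family $H_0$ of $g$ edges, the \emph{precode}, which may be empty. At \emph{overhead} $r\ge0$, the receiver holds
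\[
H=H_0\cup\{m\text{ independent edges with law }\mu\},\qquad m=k-g+r.
\]
We call $\mu$ exchangeable if $\mu(e)$ depends only on $|e|$. This gives the LT codes \cite{Lub02} when $g=0$, and the Raptor codes \cite{Sho06} in general.

Luby \cite{Lub02} constructed LT codes with $I(H)=0$, with high probability, at overhead $O(\sqrt k\log^2k)$. Maatouk and Shokrollahi \cite{MS12} showed that the number of equations with a single unknown fluctuates on the scale $\sqrt k$. L\'azaro, Liva and Bauch \cite{LLB17} found a recursion for the law of the number of inactivations when the inactive symbols are chosen at random. The problem of choosing the code so as to make this number small is studied in \cite{MAT12,LLB14}, and better rules are compared in \cite{PLMC12}. For dense matrices with independent entries, the largest triangular submatrix is determined in \cite{IJR15}. We know of no earlier lower bound of polynomial order that holds for all degree distributions and all rules, even for LT codes. Our main result assumes nothing about $\mu$.

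\begin{theo}\label{th:main}
For all $\varepsilon,\sigma>0$ there are $c,C>0$ with the following property. For every $k$, every probability measure $\mu$ on the subsets of $V$, every precode with $g\le k^{1-\sigma}$ and every $r\le k^{1/2-\varepsilon}$,
\[
\P\big(I(H)\le k^{1/2-\varepsilon}\big)\le Ck^{-c}.
\]
\end{theo}

Luby's ideal soliton distribution has $\E I(H)=O(\sqrt k)$ at overhead zero (Proposition \ref{prop:sol}). The optimal exponent is therefore determined.

\begin{cor}
Let $g=0$ and $0\le r\le k^{1/2-\varepsilon}$ for a fixed $\varepsilon>0$. Then, as $k\to\infty$,
\[
\inf_\mu\E I(H)=k^{1/2-o(1)}.
\]
\end{cor}

Theorem \ref{th:main} covers, for instance, windowed, hierarchical and multi-type choices of $\mu$. For exchangeable $\mu$ we remove the $o(1)$ and, under a mild condition on the degrees, allow precodes of linear size (Proposition \ref{prop:raptor}). We do not obtain these two refinements for general $\mu$.

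The idea of the proof is the following. If $r$ and $I(H)$ are small, then $H$ almost satisfies Hall's condition, and halfway through the decoding we meet a set $A$ on which this condition is almost tight. Replacing about $\sqrt k$ edges outside $A$ by edges inside $A$ would violate the condition, whereas a perturbation of this size in a \emph{fixed} direction changes the law of $H$ only moderately. Arguments of this type are due to Aizenman and Wehr \cite{AW90} and Chatterjee \cite{Cha19}. The difficulty here is that $A$ may depend on $H$ in an arbitrary way, so that the direction is unknown. We show that if no direction works, then most edges have many twins, which lie inside or outside $A$ together with them. We merge twins and repeat, until a single class of twins is large enough to serve as the direction.

Section \ref{sec:proofs} contains the proof of Theorem \ref{th:main}. Section \ref{sec:app} treats LT and Raptor codes.

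\section{Proofs}\label{sec:proofs}

Adding edges cannot increase $I(H)$, and the theorem becomes stronger as $\varepsilon$ decreases. We may thus assume that
\[
\varepsilon\le\min(\sigma/11,1/50),\qquad r=w:=\lfloor k^{1/2-\varepsilon}\rfloor,
\]
and that $k$ is large. The letters $c,C$ denote positive constants which depend only on $\varepsilon$ and may change from line to line. We write $Z^+$ and $Z^-$ for the positive and negative parts of $Z$.

For a family $F$ of edges, let $F[A]$ be the number of edges contained in $A$. We use the same notation for measures, so that $\mu[A]=\mu\{e:e\subset A\}$. Set
\[
\partial(F)=\max_{A\subset V}\big(F[A]-|A|\big).
\]
A \emph{matching} assigns to some of the edges distinct vertices belonging to them. By the deficiency form of Hall's theorem, a maximum matching leaves exactly $\partial(F)$ edges unmatched. The family $H$ has $k+w$ edges and pivots form a matching, so
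\begin{equation}\label{eq:hall}
I(H)\le w\quad\Longrightarrow\quad\partial(H)\le2w.
\end{equation}
Also $H[A]\ge|A|-|S|$ whenever $A$ is obtained from $S$ by peeling steps.

\subsection{A coupling}

Let $\ell=\lfloor k^{\varepsilon/2}\rfloor$ and $N=\lfloor k/\ell^2\rfloor$. Take independent edges $e_1,\dots,e_N$ and $e'_1,\dots,e'_m$ with law $\mu$, and independent uniform signs $x_1,\dots,x_N$. We realize $H$ as
\begin{equation}\label{eq:coupling}
H=H_0\cup\{e_j:x_j=1\}\cup\{e'_1,\dots,e'_{m-N_+}\},\qquad N_+=\#\{j:x_j=1\}.
\end{equation}
We call the $e'_i$ \emph{reserve edges}. Our first result provides an almost tight set which does not favour the present edges $e_j$ over the absent ones.

\begin{prop}\label{prop:set}
There are an event $\cg$ with $\P(\cg)\ge\P(I(H)\le w)-1/k$ and a set $A\subset V$, both determined by the edges and the signs, such that on $\cg$
\begin{equation}\label{eq:valley}
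\partial(H)\le2w,\qquad H[A]\ge|A|-w,
\end{equation}
and $1/1000\le\mu[A]\le2/3$. Moreover, with $a_j=\ind_\cg\ind_{\{e_j\subset A\}}$ and $f=\ind_\cg\,\mu[A]$,
\begin{equation}\label{eq:bias0}
\E\Big(\sum_{j:x_j=1}(a_j-f)\Big)^++\E\Big(\sum_{j:x_j=-1}(a_j-f)\Big)^-\le CNk^{-\varepsilon/8}.
\end{equation}
\end{prop}

A set produced by peeling need not satisfy \eqref{eq:bias0}, since each pivot pulls its last vertex into the set. We shall see that the surplus consists of edges which can be cut off at no cost. This takes two lemmas.

In these lemmas $H=H_0\cup\Pi$, where $\Pi$ is a Poisson process of edges with intensity $\nu=m\mu$. Put
\[
h=k\ell^{-21},\qquad\Lambda=k\ell^{-20},\qquad\Delta=k\ell^{-1/4},
\]
and note that $g,w\le h$ and $m\le2k$. Fix disjoint sets $S,B\subset V$ with at most $2h$ elements each. Let $W=V\setminus B$, and let $A(S,B)$ be the closure of $S$ under the edges contained in $W$.

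We compute this closure one vertex at a time. At each step we expose $\Pi$ on the subsets of $W$ having at most one vertex outside the current set. Let $\cR$ be the family of exposed subsets and $\ce$ the $\sigma$-field of the exposed information. Given $\ce$, the restriction of $\Pi$ to the complement of $\cR$ is still Poisson with intensity $\nu$, as in Darling and Norris \cite{DN05}. Conditioning step by step also gives, for every fixed family $\cC$ of subsets and every real $\theta$,
\begin{equation}\label{eq:mart}
\E\exp\big(\theta\,\Pi(\cR\cap\cC)-(e^\theta-1)\,\nu(\cR\cap\cC)\big)=1.
\end{equation}
This identity remains true if the exploration is stopped at a stopping time.

For a deterministic set $A\subset W$, let $\Pi_A$ be the family of the sets $e\setminus A$, where $e\in\Pi$, $e\subset W$ and $|e\setminus A|\ge2$. Put $\bar\partial(A)=\E\,\partial(\Pi_A)$. The members of $\Pi_A$ of size two form a multigraph $\Gamma$ on $W\setminus A$. Let $\Gamma_v$ be the vertex set of the component of $v$. We call $v$ \emph{clean} if this component is a tree with at most $\ell$ vertices, and its edges come from the only edges $e\subset W$ of $H$ with
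\[
|e\setminus A|\ge2\qquad\text{and}\qquad|e\setminus(A\cup\Gamma_v)|\le1.
\]

\begin{lem}\label{lem:clean}
If $\bar\partial(A)\le k\ell^{-8}$, then the expected number of vertices of $W\setminus A$ which are not clean is at most $Ck\ell^{-1/3}$.
\end{lem}

\begin{proof}
We begin with the large components. We count trifurcations in the manner of Burton and Keane \cite{BK89}, with a ghost field as in \cite{AB87}. Mark each vertex independently with probability $1/\ell$, and let $O$ be the marked set. Let $t_v$ be the number of edges of $\Gamma$ from $v$ to vertices whose component in $\Gamma-v$ contains a mark. Given $O$ and $\Gamma-v$, this is a Poisson variable. A Poisson variable $Z$ satisfies
\begin{equation}\label{eq:poi}
\P(Z\ge i)\ge\P(Z\ge1)^i/i!,
\end{equation}
as one sees by differentiating in the mean. By Jensen's inequality, $\P(t_v\ge3)\ge\P(t_v\ge1)^3/6$.

Delete repeatedly the unmarked vertices of degree at most one. A vertex with $t_v\ge3$ survives with degree at least three, since its three paths to $O$ survive. In the remaining graph the sum of $\deg(v)-2$ is at most $2\partial(\Gamma)$, and only marked vertices contribute negatively. Hence $\#\{v:t_v\ge3\}\le2\partial(\Gamma)+2|O|$, and so $\sum_v\P(t_v\ge1)^3\le24k/\ell$. A component with more than $\ell$ vertices contains a mark with probability at least $1/2$. By H\"older's inequality,
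\[
\sum_v\P(|\Gamma_v|>\ell)\le2\sum_v\big(\ell^{-1}+\P(t_v\ge1)\big)\le Ck\ell^{-1/3}.
\]

It is now enough to show that the expected number of components which have at most $\ell$ vertices and are not clean is $O(k/\ell^2)$. Call a pair of vertices heavy if its intensity in $\Gamma$ exceeds $\ell^{-3}$. The sum over all pairs of $(\text{multiplicity}-2)^+$ is at most $\partial(\Gamma)$. A Poisson variable with mean $\lambda$ has $\E(Z-2)^+\ge c\min(\lambda,\lambda^3)$. So the heavy pairs have total intensity at most $C\ell^6\bar\partial(A)\le Ck/\ell^2$, and we may disregard the components containing an edge on a heavy pair.

Remove these edges from $\Gamma$. For $u\ne u'$ we then have
\begin{equation}\label{eq:two}
\P(u'\in\Gamma_u,\ |\Gamma_u|\le\ell)\le\ell^{-2},
\end{equation}
because $u'$ must be adjacent to the component of $u$ in $\Gamma-u'$, and that component must have at most $\ell$ vertices. We use the Mecke formula \cite[Theorem 4.1]{LP17},
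\[
\E\sum_{e\in\Pi}\Phi(e,\Pi)=\E\int\Phi(e,\Pi+e)\,\nu(de),\qquad\Phi\ge0.
\]
Together with \eqref{eq:two}, it shows that on average at most $2k/\ell^2$ edges lie on a cycle in a small component.

Next, consider a member of $\Pi_A$ of size at least three. It is independent of $\Gamma$, and it can spoil a component only if two of its first three vertices lie in that component. By \eqref{eq:two}, such members spoil at most $6k/\ell^2$ small components on average. Finally, an edge of $H_0$ spoils at most two components, and $g\le k/\ell^2$.
\end{proof}

Now let $A=A(S,B)$. A set $P\subset A\setminus S$ is \emph{tight} if at most $|P|$ edges of $H$ contained in $A$ meet $P$. The pivots of the vertices of $P$ are $|P|$ such edges, so tightness says that there are no others. Thus a union of tight sets is tight, and removing a tight set from $A$ does not change $H[A]-|A|$. An edge of $\Pi$ is \emph{pendant} if it is contained in $A$ and meets a tight set with at most $\ell$ elements. Let $X$ be the number of pendant edges.

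\begin{lem}\label{lem:pendant}
Outside an event of probability $Ce^{-\Lambda}$, the inequality $\partial(H)\le2w$ implies
\begin{equation}\label{eq:count}
\nu[A]-\Delta\le\Pi[A]\le\nu[A]+X+3\Delta
\end{equation}
and
\begin{equation}\label{eq:loss}
\nu[A\setminus P]\ge\nu[A]-\Delta\quad\text{for every tight $P$ with }|P|\le k/\ell.
\end{equation}
\end{lem}

\begin{proof}
For $v\in W\setminus A$ put $\lambda_v=\nu\{e:e\setminus A=\{v\}\}$. Since the peeling has stopped, $\Pi(\cR)=\Pi[A]$, while $\nu(\cR)=\nu[A]+\sum_v\lambda_v$. From \eqref{eq:mart} with $\theta=\pm1/\ell$ we get
\begin{equation}\label{eq:release}
\Big|\Pi[A]-\nu[A]-\sum_v\lambda_v\Big|\le4k/\ell,
\end{equation}
except with probability $2e^{-2k/\ell^2}$. Let $\cC_U$ be the family of sets meeting $U$. From \eqref{eq:mart} with $\theta=-1$ and a union bound we get
\begin{equation}\label{eq:touch}
\nu(\cR\cap\cC_U)\le2\big(\Pi(\cR\cap\cC_U)+\Lambda+2|U|\log k\big)\quad\text{for all }U\subset W,
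\end{equation}
except with probability $Ce^{-\Lambda}$. The choice $U=P$ gives \eqref{eq:loss}. Let $L=8\log k$. The choice $U=\{v:\lambda_v>L\}$ gives $\sum_{v\in U}\lambda_v\le4\Lambda$. Hence
\[
Y:=\sum_{v\in W\setminus A}\min(\lambda_v,L)\ge\sum_v\lambda_v-4\Lambda.
\]
In view of \eqref{eq:release}, it remains to show that $Y-X<2\Delta$.

If $\partial(H)\le2w$, then $\partial(\Pi_A)\le2w+|S|\le4h$. Adding or removing one edge changes $\partial$ by at most one. By the bounded differences inequality and the Poisson tail bound, given $\ce$, the variable $\partial(\Pi_A)$ deviates from $\bar\partial(A)$ by $t\le k$ with probability at most $Ce^{-ct^2/k}$. After discarding an event of probability $e^{-\Lambda}$, we may therefore assume that $\bar\partial(A)\le k\ell^{-9}$.

Let $q=\lfloor k\ell^{-10}\rfloor$, and define the $\ce$-measurable events
\[
E_i=\big\{Y-X\ge2\Delta-2i\ell L,\ \ \bar\partial(A)\le k\ell^{-9}+i\ell\big\},\qquad0\le i\le q.
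\]
We have to bound $\P(E_0)$. On each $E_i$ we have $Y-X\ge\Delta$ and $\bar\partial(A)\le k\ell^{-8}$.

Let $v$ be clean, and add to $\Pi$ an edge $e$ with $e\setminus A=\{v\}$. The closure becomes $A'=A\cup\Gamma_v$, and exactly $|\Gamma_v|$ edges lie in $A'$ but not in $A$. So $\Gamma_v$ is tight and $e$ is pendant. If $P'$ is tight in the new configuration, then $P'\cap A$ is tight in the old one, because the pivots of $P'\setminus A$ are not contained in $A$. Hence $X$ grows by at most $\ell$. The $\lambda_u$ with $u\notin A'$ do not decrease, so $Y$ drops by at most $\ell L$. Finally, $\Pi_{A'}$ is obtained from a subfamily of $\Pi_A$ by deleting the vertices of $A'\setminus A$, so $\bar\partial(A')\le\bar\partial(A)+\ell$. Thus adding $e$ maps $E_i$ into $E_{i+1}$.

Apply the Mecke formula to the function which equals $\ind_{E_{i+1}}/X$ if $e$ is pendant and $0$ otherwise. This gives
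\[
\P(E_{i+1})\ge\E\Big[\frac{\ind_{E_i}}{X+\ell}\sum_{v\text{ clean}}\min(\lambda_v,L)\Big].
\]
On $E_i$, Lemma \ref{lem:clean} shows that the sum has conditional expectation, given $\ce$, at least $Y-CLk\ell^{-1/3}\ge X+\ell+\Delta/2$. Also $X+\ell\le Y\le2k$ there. Consequently $\P(E_{i+1})\ge(1+\Delta/(4k))\,\P(E_i)$, and
\[
\P(E_0)\le\big(1+\ell^{-1/4}/4\big)^{-q}\le e^{-\Lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:set}]
We claim that in the Poisson model, outside an event of probability $e^{-k^c}$, the inequality $\partial(H)\le2w$ implies the following three properties.
\begin{enumerate}
\item[(i)] The conclusions of Lemma \ref{lem:pendant} hold for all pairs $(S,B)$.
\item[(ii)] Every set $U$ with $\Pi[U]\ge k/3$ has $\nu[U]\ge k/600$.
\item[(iii)] Starting from any $S$ with $|S|\le w$, perform the peeling in rounds, adding in each round all vertices available at its beginning. Then no round adds more than $2h$ vertices.
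\end{enumerate}
For (i), there are only $e^{O(h\log k)}=e^{o(\Lambda)}$ pairs. For (ii), a Poisson variable with mean less than $k/600$ reaches $k/3$ with probability at most $(e/200)^{k/3}\le4^{-k}$.

For (iii), fix $S$ and a round, and condition on the previous rounds. The numbers of edges of $\Pi$ which make the various vertices available are independent Poisson variables. Let $p_v$ be the probability that the one at $v$ is positive. If $\sum p_v\le h/2$, then $h$ of them are positive with probability at most $e^{-h/6}$. Otherwise, by \eqref{eq:poi} and the Cauchy--Schwarz inequality, the expected number of those which are at least two is at least $h^2/(8k)\ge k^{0.58}/8$. But $\partial(H)\le2w$ allows at most $2w+|S|\le3w$ of them, which has probability at most $e^{-ck^{0.58}}$. The precode adds at most $g\le h$ further vertices. A union bound over the $e^{O(\sqrt k\log k)}$ choices of $S$ and of the round proves the claim.

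Since $\P(|\Pi|=m)\ge c/\sqrt k$, the claim also holds when $\Pi$ is the family of the $m$ random edges in \eqref{eq:coupling}. Let $\cg$ be the event that $I(H)\le w$ and that (i)--(iii) hold. By \eqref{eq:hall} it has the required probability.

On $\cg$, choose a set $S$ with $|S|\le w$ and closure $V$, as a function of the unordered family $\Pi$. Let $A_0$ be the set reached after the first round in which the size becomes at least $k/2$. Let $B$ be the set added in the next round. Then $A_0=A(S,B)$, $|B|\le2h$ and
\[
k/3\le|A_0|-w-g\le\Pi[A_0]\le k/2+2h+2w.
\]
By (ii) and \eqref{eq:count}, $k/600\le\nu[A_0]\le0.6k$.

For each pendant edge $e_j$ with $x_j=1$, choose a tight set with at most $\ell$ elements which meets it. Let $P$ be the union of these sets, and put $A=A_0\setminus P$. The set $P$ is tight and $|P|\le N\ell\le k/\ell$. This gives \eqref{eq:valley}, and \eqref{eq:loss} gives the bounds on $\mu[A]$.

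An edge $e_j\subset A$ with $x_j=1$ is a non-pendant edge contained in $A_0$. By \eqref{eq:count} there are at most $\nu[A_0]+3\Delta$ such edges in $\Pi$. Given $\Pi$ and $N_+$, the edges $e_j$ with $x_j=1$ form a uniform sample without replacement from $\Pi$. Since $mf\ge\nu[A_0]-\Delta$, the first term in \eqref{eq:bias0} is at most $4N\Delta/m+\sqrt N$. Given the signs, the edges with $x_j=-1$ are independent of $(\cg,A)$, so the second term is at most $\sqrt N$.
\end{proof}

\subsection{Bundles}

From now on we reveal all the edges, and we reveal the signs gradually. An \emph{$(n,s)$-scheme} consists of a $\sigma$-field $\cf$, which may involve auxiliary randomness, and of $n$ disjoint $\cf$-measurable subsets of $\{1,\dots,N\}$ of size $s$, called \emph{bundles}, with the following properties.
\begin{itemize}
\item All edges $e_j,e'_i$, and the signs outside the bundles, are $\cf$-measurable.
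\item On each bundle $b$ the signs have a common value $y_b$, and given $\cf$ the vector $y=(y_b)$ is uniform on $\{-1,1\}^n$.
\end{itemize}
We allow a scheme to be defined only on an $\cf$-measurable event of probability $1-O(1/k)$. Expectations are then restricted to that event.

Given $\cf$, the objects $H$, $\cg$, $A$, $a_j$ and $f$ are functions of $y$. Put $a_b=s^{-1}\sum_{j\in b}a_j$. Changing one $y_b$ exchanges the edges of a bundle for $s$ reserve edges. Therefore, if $\cg$ holds at $y$, then for every $y'$
\begin{equation}\label{eq:shift}
H(y')[A(y)]-|A(y)|\ge-w+\frac s2\sum_b(y'_b-y_b)\,a_b(y)-\frac s2\Big|\sum_b(y'_b-y_b)\Big|.
\end{equation}
For $z\in[0,1]^n$ let
\[
D_\pm(z)=\frac1n\sum_{b:\,y_b=\pm1}z_b(a_b-f).
\]
The \emph{bias} and the \emph{impurity} of the scheme are the numbers
\[
\alpha=\E\big[D_+(1)^++D_-(1)^-\big],\qquad\beta=\frac1{ns}\,\E\sum_b\sum_{j\in b}|a_j-a_b|.
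\]
If we keep $t$ bundles chosen uniformly at random and reveal the other signs, we obtain a $(t,s)$-scheme with the same impurity and with bias at most $\alpha+2/\sqrt t$. We call this operation \emph{thinning}. We also set
\[
\gamma(n,s)=n^{-1/20}+\Big(\frac w{s\sqrt n}\Big)^{1/3}.
\]

The next lemma says that $\cf$ cannot predict which bundles lie in $A$.

\begin{lem}\label{lem:tilt}
Consider an $(n,s)$-scheme.
\begin{enumerate}
\item[(i)] Let $p,q\in[0,1]^n$ be $\cf$-measurable with $\sum p_b=\sum q_b$, and let
\[
\Psi=\frac1n\Big(\sum_{b:\,y_b=-1}q_ba_b-\sum_{b:\,y_b=1}p_ba_b\Big).
\]
Then $\E\Psi^+\le C\gamma(n,s)$. Here $C$ is absolute, and the only property of $(\cg,A)$ that is used is \eqref{eq:valley}.
\item[(ii)] For every $\cf$-measurable $z\in[0,1]^n$ we have $\E|D_\pm(z)|\le C(\alpha+\gamma(n,s))$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) we condition on $\cf$. Define $\Psi_0$ like $\Psi$, with all $a_b$ replaced by $1$. It is centred, and $\E|\Psi_0|\le n^{-1/2}$. Let $\tau=C_1\gamma(n,s)$ for a large absolute constant $C_1$. We may assume that $\tau<1$. Let $E$ be the set of those $y$ at which $\cg$ holds and $\Psi-|\Psi_0|\ge\tau$. It suffices to prove that $\P(y\in E)\le3\tau$.

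Start from $y(0)=y$ and let the coordinates evolve independently. Coordinate $b$ jumps from $1$ to $-1$ at rate $p_b/\sqrt n$, and back at rate $q_b/\sqrt n$. Fix $y(0)\in E$ and $\theta\in[\tau^2,1]$. The variables
\[
Z=\frac12\sum_b\big(y_b(\theta)-y_b(0)\big)a_b(y(0)),\qquad Z_0=\frac12\sum_b\big(y_b(\theta)-y_b(0)\big)
\]
have means $\theta\sqrt n\,\Psi+O(1)$ and $\theta\sqrt n\,\Psi_0+O(1)$, and variances at most $\sqrt n$. If $y(\theta)\in E$, then \eqref{eq:valley} and \eqref{eq:shift} give $Z-|Z_0|\le3w/s$. Since $\tau^3\sqrt n\ge C_1^3(1+w/s)$, one of $Z,Z_0$ must then deviate from its mean by at least $\tau^3\sqrt n/4$. By Chebyshev's inequality, this has probability at most $32\tau^{-6}n^{-1/2}$.

We apply this bound, through the Markov property, to the at most $\tau^{-4}$ pairs of times of the form $i\tau^2\in[0,1]$. Bonferroni's inequality yields
\[
\sum_i\P\big(y(i\tau^2)\in E\big)\le1+32\tau^{-10}n^{-1/2}\le2.
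\]
On the other hand, for $\theta\le1$ the coordinates of $y(\theta)$ are independent, with means at most $n^{-1/2}$ in absolute value. The Cauchy--Schwarz inequality gives
\[
\P(y\in E)^2\le(1-1/n)^{-n}\,\P(y(\theta)\in E)\le4\,\P(y(\theta)\in E).
\]
Hence $\tau^{-2}\P(y\in E)^2\le8$, which proves (i).

For (ii), note that $\Psi=D_-(q)-D_+(p)+f\Psi_0$. Take $p=z$ and $q$ constant to bound $\E D_+(z)^-$. Take $q=z$ and $p$ constant to bound $\E D_-(z)^+$. The other two parts are bounded by writing $D_\pm(z)=D_\pm(1)-D_\pm(1-z)$.
\end{proof}

We now show that a small bias forces the bundles into few classes of twins. Write $\|Z\|=\E[\,|Z|\mid\cf]$, and let $\|a_b-a_{b'}\|$ be the distance between two bundles. A bundle $b$ is \emph{$\rho$-pure} if $s^{-1}\sum_{j\in b}\|a_j-a_b\|\le\rho$.

\begin{lem}\label{lem:cluster}
Consider an $(n,s)$-scheme with $w\le s\sqrt n$, and let $1/k\le\rho\le1/4$. There are disjoint $\cf$-measurable sets $Q_1,Q_2,\dots$ of $\rho$-pure bundles, each of diameter at most $16\sqrt\rho\log k$, such that the expected number of bundles outside their union is at most $(\beta/\rho+\sqrt\rho)n$ and
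\begin{equation}\label{eq:cluster}
\E\sum_i\sqrt{|Q_i|}\le\frac C\rho\big(\alpha n+\sqrt{n\log k}\big).
\end{equation}
\end{lem}

\begin{proof}
On average at most $\beta n/\rho$ bundles are not $\rho$-pure. We divide the others by the usual ball-growing procedure, see \cite{LR99}. Pick a remaining bundle. Take the least integer $i\ge0$ for which the ball of radius $4\rho(i+1)$ around it contains at most $1+\sqrt\rho$ times as many remaining bundles as the ball of radius $4\rho i$. Then $i\le2\rho^{-1/2}\log k$. Make the remaining bundles of the smaller ball a cluster, delete the larger ball, and repeat. The clusters have the stated diameter, miss at most $\sqrt\rho\,n$ pure bundles, and are at mutual distance more than $4\rho$.

To prove \eqref{eq:cluster} we condition on $\cf$. If $\P(\cg\mid\cf)<1/k$, then all distances are less than $\rho$, and there is at most one cluster. So assume that $\P(\cg\mid\cf)\ge1/k$. One sign changes $\partial(H)$ by at most $s$, and $\partial(H)\le2w$ on $\cg$. The bounded differences inequality therefore gives
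\begin{equation}\label{eq:def}
\E[\partial(H)\mid\cf]\le2w+s\sqrt{n\log k}.
\end{equation}

Let $M$ and $\tilde M$ be maximum matchings of $H=H(y)$ and $\tilde H=H(-y)$. They leave at most $\partial(H)$ and $\partial(\tilde H)$ vertices unmatched, respectively, since there are at least $k$ edges. View $M\cup\tilde M$ as a bipartite multigraph between edges and vertices. It has maximal degree at most two. An edge $e_j$ with $j$ in a bundle belongs to exactly one of $H,\tilde H$, so it is an end of a path, possibly a trivial one. The other end is another such edge, unless it is an edge or vertex left unmatched by $M$ or $\tilde M$, or a reserve edge lying in only one of $H,\tilde H$. The paths thus pair up the indices in the bundles, with at most
\begin{equation}\label{eq:unpaired}
2\partial(H)+2\partial(\tilde H)+s\Big|\sum_by_b\Big|
\end{equation}
exceptions. As the paths alternate, each pair can be written $(j,\tilde\jmath)$ with $x_j=1$ and $x_{\tilde\jmath}=-1$.

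Let $y'$ be an independent copy of $y$, and write $A'=A(y')$ and $a'=a(y')$. Suppose that $\cg$ holds at $y'$. If $e_j\subset A'$ and $e_{\tilde\jmath}\not\subset A'$, then the first edge along the path from $e_j$ which is not contained in $A'$ is matched by $\tilde M$ to a vertex of $A'$. At most $|A'|-\tilde H[A']+\partial(\tilde H)$ vertices of $A'$ are matched in this way, and the paths are disjoint. The opposite case is symmetric. Bounding $H[A']$ and $\tilde H[A']$ from below by \eqref{eq:shift}, we obtain
\[
\sum_{\text{pairs}}|a'_j-a'_{\tilde\jmath}|\le2w+\partial(H)+\partial(\tilde H)+s\Big(\sum_by'_ba'_b\Big)^++s\Big|\sum_by_b\Big|+s\Big|\sum_by'_b\Big|.
\]
This is trivially true if $\cg$ fails at $y'$. Observe also that
\[
\sum_by_ba_b=nD_+(1)-nD_-(1)+f\sum_by_b.
\]
The pairing does not depend on $y'$. Averaging over $y$ and $y'$, and using \eqref{eq:def}, we get
\begin{equation}\label{eq:transport}
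\E\Big[\sum_{\text{pairs}}\|a_j-a_{\tilde\jmath}\|\ \Big|\ \cf\Big]\le sn\,\big\|D_+(1)^++D_-(1)^-\big\|+Cs\sqrt{n\log k}.
\end{equation}

We bound the cost of the pairing from below by a test function, as in \cite{AKT84}. Let
\[
\varphi_i(j)=\Big(2\rho-\min_{b\in Q_i}\|a_j-a_b\|\Big)^+.
\]
These functions are bounded by $1$ and are $1$-Lipschitz, and their supports are disjoint. Hence $\sum_i|\varphi_i(j)-\varphi_i(j')|\le2\|a_j-a_{j'}\|$, and
\[
\sum_i\Big|\sum_by_b\sum_{j\in b}\varphi_i(j)\Big|\le2\sum_{\text{pairs}}\|a_j-a_{\tilde\jmath}\|+\#\{\text{unpaired indices}\}.
\]
By purity, $\sum_{j\in b}\varphi_i(j)\ge\rho s$ for $b\in Q_i$. Khintchine's inequality $\E|\sum c_by_b|\ge(\frac12\sum c_b^2)^{1/2}$ shows that the left-hand side has conditional expectation at least $2^{-1/2}\rho s\sum_i\sqrt{|Q_i|}$. We combine this with \eqref{eq:def}, \eqref{eq:unpaired} and \eqref{eq:transport}, and average over $\cf$.
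\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Put
\[
\eta=k^{-\varepsilon/100},\qquad u=\lfloor\eta^{-1/2}\rfloor,\qquad K=u^2.
\]
We call an $(n,s)$-scheme \emph{regular} if
\[
s^2n\ge cN,\qquad\alpha\le C\eta,\qquad\beta\le Ck^{-c}.
\]
A regular scheme has $w/(s\sqrt n)\le Ck^{-\varepsilon/2}$. The next lemma trades $K$ twin bundles for one bundle which is $\sqrt K$ times larger. It changes the constants in the definition of regularity, but we shall use it only a bounded number of times.

\begin{lem}\label{lem:merge}
If there is a regular $(n,s)$-scheme with $n\ge k^{\varepsilon/3}$, then there is a regular $(n',us)$-scheme with $n/(50K)\le n'\le n/K$.
\end{lem}

\begin{proof}
After thinning, we may assume that $n=Kn_1$ with $n_1$ an integer. Then $n_1\ge k^{\varepsilon/4}$ and $\gamma(n_1,s)\le C\eta$.

Apply Lemma \ref{lem:cluster} with $\rho=\max(\beta,\eta)^{1/4}$. Split each cluster into groups of $K$ bundles, as far as possible, and split the remaining bundles into groups of $K$ arbitrarily. The cluster $Q_i$ leaves at most $\min(K,|Q_i|)\le u\sqrt{|Q_i|}$ bundles. By \eqref{eq:cluster}, these leftovers form an expected proportion at most $Cu\eta/\rho\le C\rho$ of all bundles. So, if $b^*$ denotes the first member of the group of $b$,
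\begin{equation}\label{eq:group}
\frac1n\,\E\sum_b|a_b-a_{b^*}|\le C\sqrt\rho\log k.
\end{equation}

In each group, independently, we make the following choice, which is a Metropolis rule. Draw a uniform sign, and let $i$ be the number of bundles of the group having this sign. With probability
\[
\min\Big(1,\binom iu\Big/\binom{K-i+u}u\Big),
\]
select a uniform set $T$ of $u$ of these $i$ bundles. Otherwise select nothing. Given $y$, a specified set $T$ on which $y$ is constant is selected with probability
\[
\frac12\min\Big(\binom iu^{-1},\binom{K-i+u}u^{-1}\Big),
\]
where $i$ counts the bundles with the sign of $T$. This probability is unchanged when all signs in $T$ are reversed. Hence, if we reveal the selected sets and all signs outside them, the signs of the selected sets are independent and uniform. The union of the bundles in $T$ is a new bundle of size $us$, which we also denote by $T$.

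A selection certainly occurs if $i\ge K-i+u$. By the central limit theorem, this has probability at least $1/10$. So, except with probability $e^{-cn_1}$, there are at least $n'=\lfloor n_1/20\rfloor$ new bundles. We keep $n'$ of them, chosen uniformly, and reveal the other signs. This defines an $(n',us)$-scheme with $(us)^2n'\ge cN$.

Given $\cf$ and $y$, a bundle $b$ belongs to the selected set with probability $(u/K)\,\omega(i)$, where $i$ is the number of bundles with sign $y_b$ in its group and
\[
\omega(i)=\frac K{2i}\min\Big(1,\binom iu\Big/\binom{K-i+u}u\Big)\le1.
\]
Indeed, for $i<K/2$ the ratio of binomial coefficients is at most $i/(K-i+u)\le2i/K$. The average of $|a_j-a_T|$ over a new bundle $T$ is at most twice the average of $|a_j-a_{b^*}|$. By \eqref{eq:group}, the new impurity is therefore at most $C(\beta+\sqrt\rho\log k)\le Ck^{-c}$.

It remains to bound the new bias. Let $U_\pm$ be the sum of $a_T-f$ over the selected sets with sign $\pm1$. Let $z_b^\pm=\omega(1+i_b^\pm)$, where $i_b^\pm$ is the number of \emph{other} bundles with sign $\pm1$ in the group of $b$. Given $\cf$ and $y$, the variable $U_\pm$ has variance at most $n_1$ and mean
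\begin{equation}\label{eq:mean}
\frac1K\sum_{b:\,y_b=\pm1}z_b^\pm(a_b-f).
\end{equation}
We compare it with an auxiliary scheme, built from the old one. Choose one bundle uniformly from each group, and reveal the signs of all the others. This gives an $(n_1,s)$-scheme with bias at most $\alpha+2/\sqrt{n_1}$. In this scheme the weights $z_b^\pm$ of the chosen bundles are measurable. Denote its functionals by $\hat D_\pm$. Given $\cf$ and $y$, the variable $n_1\hat D_\pm(z^\pm)$ also has mean \eqref{eq:mean} and variance at most $n_1$. Lemma \ref{lem:tilt}(ii) now gives
\[
\E|U_\pm|\le n_1\E|\hat D_\pm(z^\pm)|+2\sqrt{n_1}\le C\eta n_1.
\]
The new bias is at most $(\E|U_+|+\E|U_-|)/n'+2/\sqrt{n'}\le C\eta$.
\end{proof}

We can now finish the proof. By Proposition \ref{prop:set}, the singletons form a regular $(N,1)$-scheme, with $\cf$ generated by the edges. After at most $200/\varepsilon$ applications of Lemma \ref{lem:merge}, we reach a regular $(n,s)$-scheme with $k^{\varepsilon/3}/(50K)\le n<k^{\varepsilon/3}$. In particular $s\ge ck^{1/2-2\varepsilon/3}\ge w$. We thin it to $t=\lfloor1/\eta\rfloor$ bundles. The resulting scheme satisfies
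\[
\alpha\le Ct^{-1/2},\qquad\beta\le Ck^{-c},\qquad\gamma(t,s)\le2t^{-1/20}.
\]

Apply Lemma \ref{lem:cluster} with $\rho=\max(\beta,t^{-1/50})^{1/2}$. By Markov's inequality, outside an $\cf$-measurable event of probability $C\sqrt\rho$,
\[
\sum_i|Q_i|\ge t/2\qquad\text{and}\qquad\sum_i\sqrt{|Q_i|}\le\rho^{-2}\sqrt{t\log k}.
\]
The largest cluster $Q$ then has $|Q|\ge\rho^4t/(4\log k)$. Let $\bar a$ be the average of $a_b$ over $Q$. By purity and the bound on the diameter, there is an $\cf$-measurable index $j$ with $\|a_j-\bar a\|\le17\sqrt\rho\log k$. On $\cg$ we have $a_j\in\{0,1\}$ and $1/1000\le f\le2/3$. Therefore
\[
\frac{\P(\cg\mid\cf)}{1000}\le\|a_j-f\|\le17\sqrt\rho\log k+\frac t{|Q|}\big\|D_+(\ind_Q)+D_-(\ind_Q)\big\|.
\]
We take expectations and use Lemma \ref{lem:tilt}(ii). Since $\rho^{-4}\le t^{1/25}$, we obtain
\[
\P(\cg)\le C\big(\sqrt\rho+\rho^{-4}t^{-1/20}\big)\log k+C/k\le Ck^{-c}.
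\]
As $\P(I(H)\le w)\le\P(\cg)+1/k$, Theorem \ref{th:main} is proved. \qed

\section{Application to LT and Raptor codes}\label{sec:app}

The ideal soliton distribution is the exchangeable measure with $\mu(|e|=1)=1/k$ and $\mu(|e|=d)=1/(d(d-1))$ for $2\le d\le k$. The next bound has the order familiar from the design of Raptor codes \cite{SL11}. We include a proof because it shows that our lower bounds are sharp.

\begin{prop}\label{prop:sol}
For the ideal soliton distribution with $g=r=0$, we have $\E I(H)=O(\sqrt k)$.
\end{prop}

\begin{proof}
One edge changes $I(H)$ by at most one, so we may take a Poisson number of edges with mean $k$. Process the vertices one at a time, by a peeling step if possible and by an inactivation otherwise. Luby \cite{Lub02} showed that, for any fixed order of the vertices and any $1\le i\le k$, an edge is first reduced to a single unprocessed vertex when $i$ vertices remain with probability exactly $1/k$. So at that stage, independently of the past, a Poisson number of edges with mean $1$ is reduced, each to a uniform remaining vertex.

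Let $R_i$ be the number of vertices then available, with $R_{k+1}=0$. Given $R'_i=(R_{i+1}-1)^+$, the difference $R_i-R'_i$ is binomial with parameters $i-R'_i$ and $1-e^{-1/i}$. Hence
\[
\E R_i^2\le\E\big(1+(1-1/i)R'_i\big)^2+1\le\Big(\frac i{i+1}\Big)^2\E R_{i+1}^2+5,
\]
which gives $\E R_i^2\le10i$. The expected number of edges reduced at this stage which do not make a new vertex available is at most $(\E R'_i+1)/i$. Summing over $i$, the expected number of edges which are not pivots is $O(\sqrt k)$. It equals the expected number of inactivations, because there are $k$ vertices and on average $k$ edges.
\end{proof}

For exchangeable $\mu$, the sizes of the edges provide a direction for Lemma \ref{lem:tilt}, and no merging is needed.

\begin{prop}\label{prop:raptor}
Let $0<\delta\le1$, let $\mu$ be exchangeable, and let the precode be arbitrary, with $m\ge\delta k$. Assume that $g=0$, or that for some integer $1\le d\le1/\delta$
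\begin{equation}\label{eq:spread}
\mu(|e|\le d)\ge\delta\qquad\text{and}\qquad\mu(|e|\ge d+2)\ge\delta.
\end{equation}
Then, for every integer $w\ge r$,
\[
\P(I(H)\le w)\le C_\delta\Big(\big(w/\sqrt k\big)^{1/3}+k^{-1/20}\Big).
\]
In particular, if $r=o(\sqrt k)$, the minimum of $\E I(H)$ over all LT codes is of exact order $\sqrt k$.
\end{prop}

\begin{proof}
We may assume that $r=w\le\sqrt k$ and that $k$ is large. Fix $0<a\le1/2$ and an integer $i\ge2$. For $|S|\le w$, let $A_S$ be obtained by peeling from $S$ until the size reaches $\lfloor ak\rfloor$ or the peeling stops. A uniform set of a given size at least $i$ has at most one vertex outside a fixed set of size at most $ak$ with probability at most $ia^{i-1}$. Apply \eqref{eq:mart} with $\theta=k^{-1/5}$, take a union bound over $S$, and condition on $|\Pi|=m$. With probability $1-O(1/k)$, for all $S$,
\begin{equation}\label{eq:long}
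\#\{\text{random edges }e\subset A_S:|e|\ge i\}\le m\,\mu(|e|\ge i)\,ia^{i-1}+k^{0.9}.
\end{equation}

Suppose first that $g=0$. If $\mu(|e|\le4)<1/10$, then \eqref{eq:long} with $a=1/2$ and $i=5$ shows that, with probability $1-O(1/k)$, no $A_S$ contains $0.45k$ edges. Then $I(H)>w$. Next, with probability $1-O(1/k)$, at least $e^{-6}k$ vertices lie in no edge of size at most $5$. Each of them is inactive or has a pivot of size at least $6$. So $\mu(|e|\ge6)<e^{-8}$ also gives $\P(I(H)\le w)=O(1/k)$. In the remaining case \eqref{eq:spread} holds with $d=4$ and $\delta=e^{-8}$.

Now assume \eqref{eq:spread}, and take $i=d+2$ and $a=1/(4i)$, so that $ia^{i-1}=a^d/4$. Use the coupling \eqref{eq:coupling} with $N=\lfloor\delta k\rfloor$. Let $\cg$ be the event that $I(H)\le w$ and \eqref{eq:long} holds. On $\cg$ let $A=A_S$, where $S$ has closure $V$ and is chosen as a function of the unordered family of edges. Then \eqref{eq:valley} holds.

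Let $\pi_1$ and $\pi_2$ be the proportions of the edges $e_1,\dots,e_N$ of size at most $d$ and of size at least $d+2$. In the $(N,1)$-scheme of singletons, put
\[
p_j=\pi_1\ind_{\{|e_j|\ge d+2\}},\qquad q_j=\pi_2\ind_{\{|e_j|\le d\}}.
\]
These vectors have the same sum. The absent edges are independent of $A$, and an absent edge of size at most $d$ lies in $A$ with probability at least $a^d-o(1)$. The present edges are a uniform sample of the random edges of $H$, to which \eqref{eq:long} applies. By Chebyshev's inequality, on $\cg$ and outside an event of probability $O_\delta(1/k)$,
\[
\Psi\ge\frac12\,\mu(|e|\le d)\,\mu(|e|\ge d+2)\Big(a^d-\frac{a^d}4\Big)-\frac{\delta^2a^d}8\ge\frac{\delta^2a^d}4.
\]
Lemma \ref{lem:tilt}(i) gives $\P(\cg)\le C_\delta\,\gamma(N,1)$, which is the stated bound. The last assertion follows from this bound and Proposition \ref{prop:sol}.
\end{proof}

\end{document}
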